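# Short proofs of the Beame–Koroth theorems on the Index gadget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beame and Koroth proved two main results about small Index gadgets: a counterexample to a disperser conjecture, and a lifting theorem for protocols in which Bob sends only parities. We give short, self-contained proofs of both, in slightly stronger forms. The counterexample follows from one product formula. The lifting theorem follows from a three-case induction on the protocol tree, without entropy, density restoration or row reduction.

## 1. Introduction

Logarithms are base 2. The Index gadget is $\mathrm{IND}_m(x,y)=y_x$, for $x\in[m]$ and $y\in\{0,1\}^m$. With $N$ copies, Alice holds $x\in[m]^N$, Bob holds $y\in(\{0,1\}^m)^N$, and
$$\mathrm{IND}_m^N(x,y)=(y_{1,x_1},\dots,y_{N,x_N}).$$

### 1.1 The two theorems

The *deficiency* of a set $Y\subseteq(\{0,1\}^m)^N$ is $mN-\log|Y|$. Its *min-entropy rate* is the largest $\tau$ such that a uniform $y\in Y$ satisfies $\Pr[y_J=\alpha]\le 2^{-\tau m|J|}$ for all $J\subseteq[N]$ and all $\alpha$.

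The first main theorem of Beame and Koroth refutes a conjecture of Lovett, Meka, Mertz, Pitassi and Zhang [LMMPZ] for gadgets of sublogarithmic size.

**Theorem A** ([BK, Theorem 1.2]). *Let $K,\Delta\ge1$ and $2^m\le N/(K\Delta)$. There is a set $Y\subseteq(\{0,1\}^m)^N$ of deficiency at most $\Delta$ and min-entropy rate at least $1-1/m$ with the following property. For every $I\subseteq[N]$ with $|I|\le(K-1)\Delta$, no string in $\mathrm{IND}_m^N([m]^N,Y)$ is all-zero outside $I$.*

Their second main theorem concerns search problems $R\subseteq\{0,1\}^N\times W$. We assume that every input has a valid answer. This loses nothing, since on an input without one we can require the answer $\bot$, as [BK] does, or allow every answer. Boolean functions are a special case.

Let $D(R)$ be the minimum depth of a decision tree solving $R$. The problem $R\circ\mathrm{IND}_m^N$ asks for an answer valid for $\mathrm{IND}_m^N(x,y)$. A *semi-structured protocol* is a deterministic protocol, with answers at its leaves, in which Alice is unrestricted and each of Bob's nodes sends a fixed parity of his bits.

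**Theorem B** ([BK, Theorem 4.1]). *For $m\ge4$, every semi-structured protocol for $R\circ\mathrm{IND}_m^N$ has cost at least $\frac12D(R)\log m$.*

### 1.2 Previous proofs

The only proof of Theorem A that I know is the original one. It takes strings with many all-one blocks and settles $\Delta=1$ by citing the Kaas–Buhrman theorem on binomial medians [KB]. For general $\Delta$, it rounds the parameters and takes a product of $\Delta$ copies.

The original proof of Theorem B is a simulation. It maintains a row-reduced linear system for Bob, a set of dependent coordinates that Alice must avoid, and a min-entropy bound on every set of Alice's unqueried pointers. That bound is repaired by the density restoration procedure of Göös, Pitassi and Watson [GPW]. A potential argument then counts the queries.

Podolskii and Shekhovtsov [PS] gave a different simulation, based on "secret sets". Theirs is the most general result I know for semi-structured protocols. It is asymptotically tight for Index with every $m\ge2$, and it also covers randomized protocols and other gadgets.

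For parity decision trees, Chattopadhyay, Mande, Sanyal and Sherif [CMSS] proved the size lower bound $m^{D(R)}$ when $m$ is a power of two, using a simulation with row reduction. Later approaches to parity decision trees and resolution over parities include [BI, AI, EI]. These models do not allow arbitrary functions of Alice's input, so their lower bounds do not directly give Theorem B.

### 1.3 What is new

The contribution is the two proofs. Neither uses an outside result.

* **Theorem A.** A single set, of deficiency less than 1, works for all admissible real $K$ and $\Delta$ at once. The product construction and the rounding disappear, and one displayed formula replaces the median theorem.
* **Theorem B.** We prove that the protocol has at least $(m/2)^{D(R)}$ leaves, and hence cost at least $D(R)(\log m-1)$. Two changes remove the simulation and its invariants. We substitute into the protocol itself, so Bob's inputs always form a full cube. We also prove a bound for an *arbitrary* set of Alice's inputs, linear in its density, so that set has no structure to maintain.

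Several ingredients are borrowed. All-one blocks come from [BK]. The pairing of terms in Section 2 is the binomial version of a textbook argument for the Poisson distribution [MU, Chapter 5 exercises]. Spending an irrelevant variable to steer a parity into the smaller subtree appears in [BK, CMSS]; see also [BI]. Gaining density by fixing a popular pointer is standard in lifting [RM, GPW], and affine substitution is standard in gate elimination [DK].

I do not reprove the randomized or general-gadget results of [PS], or the sharper parity decision tree bound of [CMSS].

## 2. The counterexample

**Theorem 1.** *Let $m\ge1$, $N\ge2^m$ and $k=\lfloor N/2^m\rfloor$. Fix $c\in\{0,1\}^m$, and let $Y$ be the set of $y\in(\{0,1\}^m)^N$ with at least $k$ blocks equal to $c$. Then $Y$ has deficiency less than $1$ and min-entropy rate greater than $1-1/m$.*

**Proof.** Put $r=2^m-1\ge1$ and $M=N-k+1$. Since $N\ge(r+1)k$, we have $M>rk$ and $N\ge2k$.

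Exactly $a_t=\binom Nt r^{N-t}$ strings have $t$ blocks equal to $c$, and $a_t/a_{t-1}=(N-t+1)/(rt)$. For $0\le s<k$, multiply these ratios over $k-s\le t\le k+s$, pairing $t=k+u$ with $t=k-u$:
$$
\frac{a_{k+s}}{a_{k-1-s}}=\frac{M}{rk}\prod_{u=1}^{s}\frac{M^2-u^2}{(rk)^2-(ru)^2}>1 .
$$
The inequality holds because every numerator exceeds its positive denominator. Summing $a_{k+s}>a_{k-1-s}$ over $s$ shows that $Y$ is larger than its complement. So its deficiency is less than 1.

Consequently, for nonempty $J\subseteq[N]$ and any $\alpha$,
$$
\Pr_{y\in Y}[y_J=\alpha]\le\frac{2^{m(N-|J|)}}{|Y|}<2^{1-m|J|}\le2^{-(m-1)|J|}.\qquad\blacksquare
$$

**Proof of Theorem A.** Take $c=1^m$ in Theorem 1. We have
$$k>K\Delta-1\ge(K-1)\Delta\ge|I|.$$
So every $y\in Y$ has an all-one block outside $I$. On that block, Index outputs 1 whatever Alice holds. $\blacksquare$

Taking $c=0^m$ instead proves the Inner-Product version [BK, Theorem 1.4], including its strict bound on the min-entropy rate. Every $y\in Y$ then has a block outside $I$ whose inner product with any vector is 0, so the all-one output is missed.

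**Remark.** Every proof of Theorem A must establish that this set $Y$, with $c=1^m$, has density at least $1/2$. Take $\Delta=1$ and $K=N/2^m$, and suppose $y$ has at most $k-1\le K-1$ all-one blocks. Let $I$ consist of those blocks, and let Alice point to a zero in every other block. The output is then all-zero outside $I$. Hence any set witnessing Theorem A for these parameters is a subset of $Y$ of density at least $1/2$.

## 3. The lifting theorem

We use a class of trees that is closed under the substitutions we need. A *$y$-affine tree* is a binary decision tree whose queries have the form
$$
h(x)\oplus\bigoplus_{e\in S}y_e. \tag{1}
$$
Each internal node has its own arbitrary function $h:[m]^N\to\{0,1\}$ and its own set $S\subseteq[N]\times[m]$. A semi-structured protocol is such a tree: $S=\varnothing$ at Alice's nodes and $h=0$ at Bob's nodes.

Let $L(T)$ be the number of leaves of $T$. For $X\subseteq[m]^N$, say that $T$ *solves $R$ on $X$* if its output $T(x,y)$ is a valid answer for $\mathrm{IND}_m^N(x,y)$ for every $x\in X$ and every $y\in(\{0,1\}^m)^N$.

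**Theorem 2.** *Let $m\ge2$ and $N\ge0$. If a $y$-affine tree $T$ solves $R$ on a set $X$ of density $\mu=|X|/m^N$, then*
$$L(T)\ge\mu\,(m/2)^{D(R)}.$$

**Proof.** We use induction on $N+L(T)$, for all $R$ and $X$ simultaneously. Put $d=D(R)$. The claim is trivial if $X$ is empty or $d=0$, and the latter covers $N=0$.

Otherwise $T$ is not a single leaf. Indeed, for a fixed $x\in X$, the string $\mathrm{IND}_m^N(x,y)$ takes every value as $y$ varies. The label of a single leaf would therefore be valid on all inputs, giving $d=0$.

Let (1) be the query at the root, and let $T_0,T_1$ be the two subtrees.

**Case 1: $S$ is empty.** For each $b\in\{0,1\}$, the tree $T_b$ solves $R$ on $\{x\in X:h(x)=b\}$. The densities of these two sets sum to $\mu$. Adding the two inductive bounds proves the claim.

In the remaining cases, fix any $(i,j)\in S$.

**Case 2: at least half of the $x\in X$ have $x_i\ne j$.** Let $X'$ be the set of these $x$, and choose $b$ with $L(T_b)\le L(T)/2$. In every query of $T_b$, substitute
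$$
y_{i,j}\ :=\ b\oplus h(x)\oplus\bigoplus_{e\in S\setminus\{(i,j)\}}y_e. \tag{2}
$$
The result $T'$ is a $y$-affine tree with $L(T')=L(T_b)$.

Given $(x,y)$, let $y'$ be $y$ with entry $(i,j)$ overwritten according to (2). The root query has value $b$ on $(x,y')$, so
$$T'(x,y)=T_b(x,y')=T(x,y').$$
No $x\in X'$ points to the overwritten entry, so $\mathrm{IND}_m^N(x,y')=\mathrm{IND}_m^N(x,y)$ for $x\in X'$. Thus $T'$ solves $R$ on $X'$. By induction,
$$L(T)\ge2L(T')\ge2\cdot\frac\mu2\,(m/2)^d=\mu\,(m/2)^d.$$

**Case 3: more than half of the $x\in X$ have $x_i=j$.** Let $R_b$ be the problem on $N-1$ bits obtained by fixing the $i$th input bit of $R$ to $b$. Querying that bit first shows that $d\le1+\max_bD(R_b)$. Choose $b$ with $D(R_b)\ge d-1$.

In every query of $T$, substitute $x_i:=j$ and $y_i:=(b,\dots,b)$. The result $T'$ is a $y$-affine tree on $N-1$ blocks with $L(T')=L(T)$. It solves $R_b$ on the set obtained from $\{x\in X:x_i=j\}$ by deleting coordinate $i$. This set has density at least $(|X|/2)/m^{N-1}=\mu m/2$. By induction, and since $m/2\ge1$,
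$$L(T)=L(T')\ge\frac{\mu m}{2}\,(m/2)^{d-1}=\mu\,(m/2)^d.\qquad\blacksquare$$

**Proof of Theorem B.** A protocol of cost $C$ has at most $2^C$ leaves. Theorem 2 with $X=[m]^N$ gives
$$C\ge D(R)(\log m-1).$$
For $m\ge4$, the right side is at least $\frac12D(R)\log m$. $\blacksquare$

## 4. The size theorems

Beame and Koroth obtain two further lifting theorems by modifying their simulation twice. Both are immediate from Theorem 2 with $X=[m]^N$. Let $m\ge4$ be a power of two, and write the pointers in binary.

* **Parity protocols** [BK, Theorem 4.3]. A protocol in which both players send parities is a $y$-affine tree. If it solves $R\circ\mathrm{IND}_m^N$ with $L$ leaves, then $L\ge(m/2)^{D(R)}\ge m^{D(R)/2}$. Hence $D(R)\le2\log_mL$.
* **Parity decision trees** [BK, Theorem 4.4]. Any parity of the bits of $x$ and $y$ has the form (1). So a parity decision tree for $R\circ\mathrm{IND}_m^N$ has at least $2^{D(R)}$ leaves and depth at least $D(R)$.

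Finally, Theorem 2 is nearly tight for every $R$ and every $m\ge2$. The players can follow an optimal decision tree for $R$. To query bit $i$, Alice names $x_i$ using a binary tree with $m$ leaves, and Bob sends $y_{i,x_i}$. This uses at most $(2m)^{D(R)}$ leaves. The minimum number $L^*$ of leaves in a semi-structured protocol therefore satisfies
$$D(R)(\log m-1)\ \le\ \log L^*\ \le\ D(R)(\log m+1).$$

## References

Theorem numbers for [BK] refer to the arXiv version.

[AI] Y. Alekseev and D. Itsykson. Lifting to bounded-depth and regular resolutions over parities via games. STOC 2025; ECCC TR24-128.

[BI] F. Byramji and R. Impagliazzo. Lifting to randomized parity decision trees. APPROX/RANDOM 2025; ECCC TR24-202.

[BK] P. Beame and S. Koroth. On disperser/lifting properties of the Index and Inner-Product functions. ITCS 2023; arXiv:2211.17211.

[CMSS] A. Chattopadhyay, N. S. Mande, S. Sanyal and S. Sherif. Lifting to parity decision trees via stifling. ITCS 2023; arXiv:2211.17214.

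[DK] E. Demenkov and A. S. Kulikov. An elementary proof of a $3n-o(n)$ lower bound on the circuit complexity of affine dispersers. MFCS 2011.

[EI] K. Efremenko and D. Itsykson. Amortized closure and its applications in lifting for resolution over parities. CCC 2025; ECCC TR25-039.

[GPW] M. Göös, T. Pitassi and T. Watson. Query-to-communication lifting for BPP. *SIAM Journal on Computing* 49(4), 2020.

[KB] R. Kaas and J. M. Buhrman. Mean, median and mode in binomial distributions. *Statistica Neerlandica* 34(1), 1980.

[LMMPZ] S. Lovett, R. Meka, I. Mertz, T. Pitassi and J. Zhang. Lifting with sunflowers. ITCS 2022.

[MU] M. Mitzenmacher and E. Upfal. *Probability and Computing.* Cambridge University Press, 2005.

[PS] V. Podolskii and A. Shekhovtsov. Randomized lifting to semi-structured communication complexity via linear diversity. ITCS 2025, LIPIcs 325, 78:1–78:21; ECCC TR24-199.

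[RM] R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. FOCS 1997.
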